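# A short proof of the Rakesh–Uhlmann theorem on point source backscattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakesh and Uhlmann proved that two potentials with the same point source backscattering data coincide if their difference is angularly controlled. We give a short proof. Averaging the data against a spherical harmonic gives a Volterra equation with a bounded kernel, and angular control says that finitely many harmonics are enough. The same argument shows that finitely many angular moments of the data suffice, and it improves the known logarithmic stability to Hölder stability.

## 1. Introduction

Let $B$ be the open unit ball in $\mathbb R^3$, $S$ the unit sphere, and $\Box=\partial_t^2-\Delta$. For $q\in C_c^\infty(B)$ and $a\in S$, let $U^a$ solve
$$(\Box-q)U^a=\delta(x-a,t),\qquad U^a=0\ \text{ for } t<0 .$$
Throughout, $r=|x-a|$. One has
$$U^a(x,t)=\frac{\delta(t-r)}{4\pi r}+u^a(x,t).\tag{1}$$
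Here $u^a=0$ for $t<r$, and in $t\ge r$ it is the smooth solution of the Goursat problem
$$(\Box-q)u^a=0,\qquad u^a(x,r)=\frac1{8\pi}\int_0^1q(a+s(x-a))\,ds .$$
Put $\Omega_{ij}=x_i\partial_j-x_j\partial_i$.

**Theorem 1** (Rakesh–Uhlmann [7]). *Let $q_1,q_2\in C_c^\infty(B)$ and $p=q_1-q_2$. Suppose there is a constant $C$ such that*
$$\int_{|x|=\rho}|\Omega_{ij}p|^2\,dS\le C\int_{|x|=\rho}|p|^2\,dS\qquad(0<\rho\le1,\ \ i,j=1,2,3).\tag{2}$$
*If $u_1^a(a,t)=u_2^a(a,t)$ for all $a\in S$ and $t\in[0,2]$, then $q_1=q_2$.*

### Previous work

Rakesh [5] had treated radial potentials and ordered pairs $q_1\ge q_2$. The plane wave analogue of Theorem 1 is in [6].

The proof in [7] starts from an integral identity relating the data to the spherical means of $p$. It then estimates $p$ pointwise by a derivative of these means and a singular integral of tangential derivatives of $p$. After a weighted Cauchy–Schwarz inequality and two averaging computations, this becomes an Abel-type inequality. That inequality is iterated before Gronwall's lemma is applied.

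Blåsten [2] made the same method quantitative. The result is logarithmic stability in $L^2(B)$ for angularly controlled differences, and Hölder stability for radial differences. I know of no other proof of Theorem 1.

### What is new

We integrate over the source position *before* estimating anything. One change of variables on $S$ then handles the linear and nonlinear terms together. We never differentiate $p$ in the integral identity, and no singular integral appears. The pointwise spherical mean estimate, which is the core of [7], is not needed, and neither are the steps that process it. Hypothesis (2) enters only through Chebyshev's inequality.

The proof also gives Hölder stability for all angularly controlled differences, from finitely many angular moments of the data (Theorem 2). The degree up to which moments are required is sharp.

Two ingredients are borrowed. The identity in Step 1 is that of [7], where the idea is credited to Santosa and Symes and to Stefanov [8]. We prove it in full. The reduction of a rotation invariant transform to Volterra equations by harmonic expansion goes back to Cormack [3]; see [1] for spherical means. Our problem is not rotation invariant, so the harmonics do not decouple. The observation here is that they need not decouple.

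## 2. Notation and standard facts

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(S)$. The letter $Y$ ranges over a fixed orthonormal basis of real spherical harmonics. Put
$$p_\rho(\omega)=p(\rho\omega),\qquad d(a,t)=(u_1^a-u_2^a)(a,t),\qquad m_Y(\tau)=16\pi\tau\int_S d(a,2\tau)\,Y(a)\,da .$$

We use two textbook facts about spherical harmonics (see [9, Ch. IV]).

First, if $Y$ has degree $n$ and $\omega\in S$, then
$$\text{the mean of $Y$ over the circle }\{a\in S: a\cdot\omega=c\}\text{ is }P_n(c)\,Y(\omega),\tag{3}$$
where $P_n$ is the Legendre polynomial, with $P_n(1)=1$. Indeed, averaging $Y$ over the rotations that fix $\omega$ gives a zonal harmonic of degree $n$ with value $Y(\omega)$ at $\omega$.

Second, the $\Omega_{ij}$ are skew-symmetric, and $\sum_{i<j}\Omega_{ij}^2Y=-n(n+1)Y$. So, as noted in [6], condition (2) gives
$$\sum_{n\ge0}\ \sum_{\deg Y=n}n(n+1)\,|\langle p_\rho,Y\rangle|^2=\sum_{i<j}\|\Omega_{ij}p_\rho\|^2\le\Lambda\|p_\rho\|^2\qquad(0<\rho\le1)\tag{4}$$
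with $\Lambda=3C$.

As in [7], we take the regularity theory of the forward problem as known. We use exactly the following.

* **(F1)** The representation (1) holds. On the set $t\ge r$, the functions $u^a$ and $\partial_tu^a$ are continuous in $(a,x,t)$. For $t\le2$ they are bounded in terms of $\|q\|_{C^7}$.
* **(F2)** If a distribution $w$ vanishes for $t\ll0$ and $(\Box-q)w$ is smooth, then $w$ is smooth.

For (F1), see [4, Ch. 4] and [2, Theorems 1.2 and 1.3]. Continuity in $a$ follows from the continuous dependence statement there, applied to translates of $q$. Fact (F2) is existence and uniqueness for the Cauchy problem.

## 3. Proof of Theorem 1

### Step 1. The integral identity

Let $*$ denote convolution in $t$. We claim that, as distributions in $t$,
$$d(a,\cdot)=\int_B p(x)\,(U_1^a*U_2^a)(x,\cdot)\,dx .\tag{5}$$

Take $\psi\in C_c^\infty(\mathbb R)$. The continuous function $w=(u_1^a-u_2^a)*\psi$ vanishes for $t\ll0$ and solves
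$$(\Box-q_1)w=p\,(U_2^a*\psi).$$
The right side is smooth, since $p$ vanishes near $a$. So $w$ is smooth by (F2).

Test the equation $(\Box-q_1)U_1^a=\delta(x-a,t)$ against $w(x,-t)$, whose support meets that of $U_1^a$ in a compact set. This gives
$$w(a,0)=\int_Bp(x)\,(U_1^a*U_2^a*\psi)(x,0)\,dx ,$$
which is (5) tested against $\psi(-t)$.

By (1), with $H$ the Heaviside function,
$$(U_1^a*U_2^a)(x,t)=\frac1r\left[\frac{\delta(t-2r)}{16\pi^2r}+H(t-2r)\,k(a,x,t)\right],$$
where
$$k(a,x,t)=\frac{(u_1^a+u_2^a)(x,t-r)}{4\pi}+r\int_r^{t-r}u_1^a(x,t-\sigma)\,u_2^a(x,\sigma)\,d\sigma .$$
By (F1), $k$ and $\partial_tk$ are continuous and bounded for $2r\le t\le2$. Setting $t=2\tau$ in (5), we get for every $\varphi\in C_c^\infty(0,1)$
$$\int\varphi(\tau)\,d(a,2\tau)\,d\tau=\int_Bp(x)\left[\frac{\varphi(r)}{32\pi^2r}+\int_r^\infty\varphi(\tau)\,k(a,x,2\tau)\,d\tau\right]\frac{dx}r .\tag{6}$$

### Step 2. Average over the source

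Let $Y$ have degree $n$. Multiply (6) by $Y(a)$ and integrate over $a\in S$. The integrand is bounded, so we may do the $a$-integral first, with $x=\rho\omega$ fixed, $0<\rho<1$, $\omega\in S$.

As coordinates of $a$, use its distance $r\in[1-\rho,1+\rho]$ from $x$ and its azimuth $\theta$ about $\omega$. Then
$$a\cdot\omega=c(\rho,r):=\frac{1+\rho^2-r^2}{2\rho},\qquad da=|dc|\,d\theta=\frac r\rho\,dr\,d\theta .$$
In the first term of (6), apply (3) and rename $r$ as $\tau$. In the second, exchange the $r$- and $\tau$-integrals. With $[\cdots]$ the bracket in (6), we obtain
$$\int_S Y(a)\,[\cdots]\,\frac{da}{r}=\frac1\rho\int_{1-\rho}^1\frac{\varphi(\tau)}{16\pi\tau}\,K(x,\tau)\,d\tau,$$
where
$$K(x,\tau)=P_n\big(c(\rho,\tau)\big)\,Y(\omega)+16\pi\tau\int_{1-\rho}^{\tau}\int_0^{2\pi}Y(a)\,k(a,x,2\tau)\,d\theta\,dr .$$
Since $\varphi$ is arbitrary and $dx=\rho^2\,d\omega\,d\rho$, it follows that
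$$m_Y(\tau)=\int_{1-\tau}^1\int_S p(\rho\omega)\,\rho\,K(\rho\omega,\tau)\,d\omega\,d\rho\qquad(0<\tau<1).\tag{7}$$

Two properties of $K$ can be read off from its formula.

* At $\rho=1-\tau$ we have $K=Y(\omega)$, because $c=1$ and the $r$-integral is empty.
* The function $\rho\,\partial_\tau K$ is continuous and bounded for $0<1-\tau\le\rho<1$. This is because $|c|\le1$, $\rho\,\partial_\tau c(\rho,\tau)=-\tau$, and $k,\partial_tk$ are continuous and bounded.

Differentiating (7) at $\tau=1-s$ therefore gives
$$m_Y'(1-s)=s\,\langle p_s,Y\rangle+\int_s^1\int_Sp(\rho\omega)\,\rho\,(\partial_\tau K)(\rho\omega,1-s)\,d\omega\,d\rho .$$
Hence, for a constant $C_Y$ independent of $s$,
$$s\,|\langle p_s,Y\rangle|\le|m_Y'(1-s)|+C_Y\int_s^1\|p_\rho\|\,d\rho\qquad(0<s<1).\tag{8}$$

### Step 3. Finitely many harmonics suffice

Fix an integer $N\ge0$ with $\lambda:=(N+1)(N+2)>\Lambda$. By (4), the harmonics of degree greater than $N$ carry at most the fraction $\Lambda/\lambda<1$ of $\|p_s\|^2$. Thus
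$$\|p_s\|\le(1-\Lambda/\lambda)^{-1/2}\sum_{\deg Y\le N}|\langle p_s,Y\rangle| .$$
Put
$$\varepsilon=\max_{\deg Y\le N}\ \sup_{0<\tau<1}|m_Y'(\tau)|,\qquad G(s)=\varepsilon+\int_s^1\|p_\rho\|\,d\rho .\tag{9}$$
Summing (8) over these finitely many $Y$ gives $s\|p_s\|\le A\,G(s)$ for some constant $A>0$. This says that $(s^AG)'\ge0$. So $s^AG(s)\le G(1)=\varepsilon$, and
$$\|p_s\|\le A\,\varepsilon\,s^{-A-1}\qquad(0<s<1).\tag{10}$$

If the data agree, then $\varepsilon=0$, and so $p=0$. $\qquad\blacksquare$

## 4. What the same proof also gives

The equality of the data was used only in the last line. Estimate (10) therefore yields a stronger statement.

**Theorem 2.** *Let $q_1,q_2\in C_c^\infty(B)$ with $\|q_j\|_{C^7}\le M$, and let $p=q_1-q_2$ satisfy (4). Let $N\ge0$ be an integer with $(N+1)(N+2)>\Lambda$, and define $\varepsilon$ by (9). Then*
$$\|q_1-q_2\|_{L^2(B)}\le C'\varepsilon^{\gamma},$$
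*where $C'$ and $\gamma\in(0,1)$ depend only on $M$, $\Lambda$ and $N$. In particular, $q_1=q_2$ as soon as the $(N+1)^2$ functions $m_Y$ with $\deg Y\le N$ vanish on $(0,1)$.*

*Proof.* By (F1), the constant $A$ in (10) depends only on $M,\Lambda,N$. Put $\gamma=1/(A+1)$. Since $\|p_s\|\le4\sqrt\pi M$, estimate (10) gives
$$s\|p_s\|=\big(s^{A+1}\|p_s\|\big)^\gamma\,\|p_s\|^{1-\gamma}\le(A\varepsilon)^\gamma\,(4\sqrt\pi M)^{1-\gamma}.$$
Now use $\|p\|_{L^2(B)}^2=\int_0^1s^2\|p_s\|^2\,ds$. $\qquad\blacksquare$

For comparison, [2, Theorem 1.1] measures the data by
$$D=\sup_{0<\tau<1}\big\|\partial_\tau\big(\tau\,d(\cdot,2\tau)\big)\big\|.$$
For angularly controlled $p$ and small $D$, it bounds $\|p\|_{L^2(B)}$ by a multiple of $(\log(1/D))^{-1/4}$. Since $\varepsilon\le16\pi D$, Theorem 2 replaces this, for smooth potentials, by a power of $D$.

**The condition on $N$ is sharp.** Take $0\ne\chi\in C_c^\infty(0,1)$ and
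$$q_1=-q_2=\chi(|x|)\operatorname{Re}(x_1+ix_2)^{N+1}.$$
Then (4) holds with $\Lambda=(N+1)(N+2)$. The rotation $R$ by $\pi/(N+1)$ about the $x_3$-axis interchanges $q_1$ and $q_2$, so $d(Ra,t)=-d(a,t)$. On harmonics of degree at most $N$, this rotation has eigenvalues $e^{i\pi j/(N+1)}$ with $|j|\le N$, and none of them is $-1$. Hence $m_Y=0$ whenever $\deg Y\le N$, although $q_1\ne q_2$.
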